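\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\link}[2]{\mathrm{Lk}(#1,#2)}

\begin{document}
\title{A knotless graph with no primitive embedding in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedding of a graph in $S^3$ is \emph{knotless} if all its cycles are unknotted, and \emph{primitive} if the complement of every connected subgraph has free fundamental group. Ozawa and Tsutsumi conjectured that every graph with a knotless embedding has a primitive one. This would be the analogue for knots of the theorem of Robertson, Seymour and Thomas on flat embeddings. We disprove the conjecture with an explicit $3$-connected graph on $35$ vertices.

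Along the way we show that, in any knotless embedding of this graph, the linking between certain complete subgraphs is confined to a star. This yields two cycles with linking number zero, and a path joining them, whose union has a complement with non-free fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

In 1983 Conway and Gordon~\cite{CG} and Sachs~\cite{Sachs} proved that $K_6$ cannot be embedded in space without creating a link, and Conway and Gordon proved that $K_7$ cannot be embedded without creating a knot. For links the picture was completed by Robertson, Seymour and Thomas~\cite{RST}. Besides finding the forbidden minors, they showed that a graph with a linkless embedding has a \emph{flat} one, in which each cycle bounds a disc whose interior misses the graph. They also showed that an embedding is flat exactly when the complement of every subgraph has free fundamental group. There is no comparable theory for knots, where the known forbidden minors now number in the thousands~\cite{MP}; see~\cite{Naimi} for a survey.

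In 2007 Ozawa and Tsutsumi~\cite{OT} proposed a class of embeddings to play the part of flat embeddings for knots, and this class is our subject. Graphs are finite, and all embeddings are piecewise linear. We say that one simple closed curve \emph{links} another if they are disjoint and their linking number is non-zero.

\begin{defn}
A graph embedded in $S^3$ is \emph{free} if its complement has free fundamental group.
\end{defn}

\begin{defn}
An embedding of a graph in $S^3$ is \emph{knotless} if every cycle is unknotted, and \emph{primitive} if every connected subgraph is free.
\end{defn}

Ozawa and Tsutsumi first define primitivity by asking that the contraction of any spanning tree of a component give a trivial bouquet, and then prove this equivalent to the condition above. Since a free cycle is unknotted, primitive embeddings are knotless. They showed that the existence of a primitive embedding passes to minors, and that the join of a planar graph with $K_2$ has one. They made the following conjecture, which to our knowledge has remained open.

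\begin{conj}[Ozawa and Tsutsumi~\cite{OT}]
\label{conj:OT}
A graph has a primitive embedding if and only if it has a knotless embedding.
\end{conj}

We show that the conjecture is false, and that it fails on connected subgraphs with only two cycles. A \emph{handcuff} is the union of two disjoint cycles and a path which joins them and meets them only at its ends.

\begin{thm}[Theorem~\ref{thm:main} in brief]
There is a $3$-connected graph $G$ on $35$ vertices such that
\begin{enumerate}
\item $G$ has a knotless embedding; and
\item every knotless embedding of $G$ contains a handcuff that is not free.
\end{enumerate}
\end{thm}

The difficulty is to control all the knotless embeddings of one graph, and our way of doing so resembles an argument of Di, Flapan, Johnson, Thompson and Tuffley~\cite{DFJTT}. They consider pairs of complete graphs between which all linking numbers are $0$ or $\pm1$. Linked cycles that are too widely spread could be combined to give a larger linking number. Consequently the linked triangles are confined to stars and fans, and any two in the same graph must meet \cite[Theorems~2.1 and~2.7]{DFJTT}. In our setting a knot is the forbidden object in place of a large linking number.

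The argument runs as follows. Theorem~\ref{thm:fan} in Section~\ref{sec:fan} confines the Conway--Gordon links in each half of $G$, with one possible exception, to a fan of triangles on a common edge. Theorem~\ref{thm:star} in Section~\ref{sec:K4K4} confines the linking between the two halves to a star. Together these give two triangles that do not link each other, although each links a triangle of a fan. Section~\ref{sec:bridges} studies arcs joining two such curves, and Theorem~\ref{thm:free} gives an obstruction to the resulting handcuffs being free. In Section~\ref{sec:main} we apply the obstruction, and construct a knotless embedding of $G$.

The graph is defined as follows; see Figure~\ref{fig:graph} (left).

\begin{defn}
\label{defn:G}
Let $P$ be the graph with vertices $s$, $t$ and $a_i,b_i,c_i,d_i,r_i$ for $i=1,2,3$. Its edges are those of the complete graphs $Q_i=\langle a_i,b_i,c_i,d_i\rangle$, together with
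\[
sa_i,\quad sb_i,\quad tb_i,\quad tc_i,\quad r_ic_i,\quad r_ia_i,\quad r_is,\quad r_it \qquad (i=1,2,3).
\]
Let $P'$ be a disjoint copy of $P$, with primed labels, and let $y$ be one further vertex. Write
\[
z=s,\qquad x=s'.
\]
Let $G_1$ be the join of $P$ with the edge $xy$, and let $G_2$ be the join of $P'$ with the edge $zy$. Finally, let $G=G_1\cup G_2$.
\end{defn}

Thus $x$ is adjacent to every vertex of $P$, $z$ to every vertex of $P'$, and $y$ to every vertex of both. The graphs $G_1$ and $G_2$ meet in the triangle $xyz$, and exchanging primed and unprimed labels gives an automorphism of $G$ that interchanges them.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,fill=white,minimum size=2mm,inner sep=0pt},thick,scale=0.8]
\node[v,label=left:$s$] (s) at (-3,0) {};
\node[v,label=right:$t$] (t) at (3,0) {};
\node[v,label=above:$r_i$] (r) at (0,4.6) {};
\node[v,label=left:$a_i$] (a) at (-0.8,2.2) {};
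\node[v,label=below:$b_i$] (b) at (0,0.5) {};
\node[v,label=right:$c_i$] (c) at (0.8,2.2) {};
\node[v] (d) at (0,1.45) {};
\node at (0,1.9) {$d_i$};
\draw (a)--(b)--(c)--(a) (d)--(a) (d)--(b) (d)--(c);
\draw (s)--(a) (s)--(b) (t)--(b) (t)--(c) (r)--(a) (r)--(c) (r)--(s) (r)--(t);
\begin{scope}[xshift=7.6cm,yshift=1.8cm]
\draw (-2.9,0) circle (0.55);
\draw (2.9,0) circle (0.55);
\node at (-2.9,0) {$C$};
\node at (2.9,0) {$D$};
\node[v] (p) at (-2.35,0) {};
\node at (-2.15,-0.4) {$p$};
\node[v,label=below:$z$] (z) at (-1.4,0) {};
\node[v,label=below:$y$] (y) at (0,0) {};
\node[v,label=below:$x$] (x) at (1.4,0) {};
\node[v] (q) at (2.35,0) {};
\node at (2.15,-0.4) {$q$};
\node[v,label=above:$w$] (w) at (-0.7,0.9) {};
\node[v,label=above:$u$] (u) at (0.7,0.9) {};
\draw (p)--(z)--(y)--(x)--(q) (z)--(w)--(y)--(u)--(x);
\end{scope}
\end{tikzpicture}
\caption{Left: one of the three pieces of $P$. Right: the subgraph used in Proposition~\ref{prop:notfree}, drawn abstractly. In the embedding, $C$ links $xyu$ and $D$ links $zyw$.}
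\label{fig:graph}
\end{center}
\end{figure}

Links will be combined into knots by means of the following configuration.

\begin{defn}
A \emph{ring} consists of four cycles $Z_1,\dots,Z_4$ and four pairwise disjoint paths $W_1,\dots,W_4$, with subscripts taken modulo $4$. The path $W_i$ joins $Z_i$ to $Z_{i+1}$, meets the cycles only at its ends, and may be a single point. The cycles are pairwise disjoint, except that $Z_i\cap Z_{i+1}=W_i$ when $W_i$ is a point.

The paths $W_{i-1}$ and $W_i$ divide $Z_i$ into two arcs, which we label $+1$ and $-1$ in either order. For $\sigma\in\{\pm1\}^4$, let $K_\sigma$ be the cycle made up of the four paths and, for each $i$, the arc of $Z_i$ labelled $\sigma_i$.
\end{defn}

Write $a_2(K)$ for the quadratic coefficient of the Conway polynomial of a knot $K$. It does not depend on the orientation of $K$ or of $S^3$, and it vanishes on the unknot.

\begin{lem}[Taniyama and Yasuhara~\cite{TY}]
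\label{lem:ring}
For any ring embedded in $S^3$,
\[
\sum_{\sigma\in\{\pm1\}^4}\sigma_1\sigma_2\sigma_3\sigma_4\,a_2(K_\sigma)=\pm\link{Z_1}{Z_3}\,\link{Z_2}{Z_4}.
\]
In particular, if $Z_1$ links $Z_3$ and $Z_2$ links $Z_4$, then the ring contains a non-trivial knot.
\end{lem}

The lemma is usually stated for the graph $D_4$ obtained by contracting the paths $W_i$. Foisy~\cite{Foisy} found it modulo $2$ independently, and it has become the standard way to show that a graph has no knotless embedding.

The earlier work closest to ours is that of Nikkuni~\cite{Nikkuni}. He constructed a graph each embedding of which contains either a non-split link of three components or an irreducible handcuff whose two cycles form a split link. The invariant $\nu$ of Section~\ref{sec:bridges} is the one he used, and Lemma~\ref{lem:chain} is a version of one of his formulas. Primitive embeddings may contain non-split links, so here we must also deal with handcuffs whose cycles are not split.

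\section{Linking of $K_4$ with a fan}
\label{sec:fan}

Borrowing a term from~\cite{DFJTT}, we call the set of triangles containing the edge $xy$ the \emph{fan} with \emph{axis} $xy$. This section shows that at least two of the graphs $Q_i$ link a triangle of this fan.

\begin{thm}
\label{thm:fan}
In a knotless embedding of $G_1$, there are at least two indices $i$ for which $Q_i$ has a vertex $u$ such that the triangle $Q_i-u$ links the triangle $xyu$.
\end{thm}

The proof uses two lemmas. The first records how $Q_i$ can be reached from $s$ and $t$.

\begin{lem}
\label{lem:paths}
Let $1\leq i\leq3$.
\begin{enumerate}
\item\label{item:triangle}
Each triangle of $Q_i$ has two distinct vertices, one adjacent to $s$ and the other adjacent to $t$.
\item\label{item:pairs}
Let $(X,Y)$ be an ordered partition of the vertices of $Q_i$ into two pairs. Then $P$ contains disjoint paths from $s$ to $X$ and from $t$ to $Y$, with no interior vertex other than possibly $r_i$.
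\end{enumerate}
\end{lem}

\begin{proof}
We drop the subscript $i$. Consider the five pairs of disjoint paths
\[
(sa,\,tb),\qquad (sa,\,tc),\qquad (sb,\,tc),\qquad (sb,\,tra),\qquad (src,\,tb).
\]
Every triangle of $Q$ contains two of $a,b,c$, so the first three pairs prove~\eqref{item:triangle}.

The ends of the five pairs give every ordered pair of distinct elements of $\{a,b,c\}$ except $(c,a)$. One of $X$ and $Y$ contains a single element of $\{a,b,c\}$, and the other contains two. So $X\times Y$ contains two such ordered pairs, and at least one of them is not $(c,a)$. This proves~\eqref{item:pairs}.
\end{proof}

If $X$ is a pair of vertices of $Q_i$, write $xX$ and $yX$ for the triangles it spans with $x$ and with $y$. Call $i$ \emph{exceptional} if the vertices of $Q_i$ can be partitioned into pairs $X_i$ and $Y_i$ such that $xX_i$ links $yY_i$.

\begin{lem}
\label{lem:exceptional}
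A knotless embedding of $G_1$ has at most one exceptional index.
\end{lem}

\begin{proof}
Suppose that $i\neq j$ are both exceptional, and put
\[
Z_1=xX_i,\qquad Z_2=xX_j,\qquad Z_3=yY_i,\qquad Z_4=yY_j.
\]
Let $W_1=\{x\}$ and $W_3=\{y\}$. Apply Lemma~\ref{lem:paths}\eqref{item:pairs} to $(X_j,Y_j)$ and to $(Y_i,X_i)$. We obtain a path $W_2$ from $X_j$ through $s$ to $Y_i$, and a path $W_4$ from $Y_j$ through $t$ to $X_i$. These paths are disjoint and meet the four triangles only at their ends, so we have a ring. Since $Z_1$ links $Z_3$ and $Z_2$ links $Z_4$, Lemma~\ref{lem:ring} gives a knotted cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
By Lemma~\ref{lem:exceptional}, at least two indices are not exceptional. Let $i$ be such an index. The graph $Q_i$ spans a $K_6$ together with $x$ and $y$, and by~\cite{CG,Sachs} every embedded $K_6$ contains two disjoint triangles with odd linking number. As $i$ is not exceptional, $x$ and $y$ lie in the same triangle of this pair. The two triangles are therefore $xyu$ and $Q_i-u$ for some vertex $u$ of $Q_i$.
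\end{proof}

\section{Linking of $K_4$ with $K_4$}
\label{sec:K4K4}

We turn to the linking between the two halves of $G$. Say that $Q_i$ \emph{links} $Q'_j$ if some cycle of $Q_i$ links some cycle of $Q'_j$. The next theorem says that the pairs for which this happens form a star.

\begin{thm}
\label{thm:star}
Suppose that $Q_i$ links $Q'_j$ and $Q_k$ links $Q'_\ell$ in a knotless embedding of $G$. Then $i=k$ or $j=\ell$.
\end{thm}

\begin{proof}
Suppose that $i\neq k$ and $j\neq\ell$. Each cycle of $K_4$ is a sum of triangles, and linking number is bilinear. So there are triangles
\[
Z_1\subseteq Q_i,\qquad Z_2\subseteq Q_k,\qquad Z_3\subseteq Q'_j,\qquad Z_4\subseteq Q'_\ell
\]
such that $Z_1$ links $Z_3$ and $Z_2$ links $Z_4$. These triangles are pairwise disjoint.

Join them by four paths of length two: $Z_1$ to $Z_2$ through $t$, $Z_2$ to $Z_3$ through $y$, $Z_3$ to $Z_4$ through $t'$, and $Z_4$ to $Z_1$ through $x$. We check that these paths exist and can be given distinct ends on each triangle. By Lemma~\ref{lem:paths}\eqref{item:triangle}, $t$ has a neighbour in each of $Z_1$ and $Z_2$, and $t'$ has a neighbour in $Z_3$. The second end on each of these three triangles can be chosen freely, because $x$ is adjacent to all of $Z_1$, and $y$ to all of $Z_2$ and $Z_3$. On $Z_4$, the vertices $x=s'$ and $t'$ have distinct neighbours by Lemma~\ref{lem:paths}\eqref{item:triangle}.

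We therefore have a ring, and Lemma~\ref{lem:ring} gives a knotted cycle. This is a contradiction.
\end{proof}

\begin{cor}
\label{cor:CD}
In a knotless embedding of $G$, there are indices $i,j$ and vertices $u\in Q_i$ and $w\in Q'_j$ such that the triangles $C=Q_i-u$ and $D=Q'_j-w$ satisfy
\[
\link{C}{xyu}\neq0,\qquad \link{D}{zyw}\neq0,\qquad \link{C}{D}=0.
\]
\end{cor}

\begin{proof}
Let $i\neq k$ be indices given by Theorem~\ref{thm:fan} for $G_1$. Let $j\neq\ell$ be indices given by the same theorem for $G_2$, where the axis is $zy$. By Theorem~\ref{thm:star}, either $Q_i$ does not link $Q'_j$, or $Q_k$ does not link $Q'_\ell$. After renaming we may assume the former, and we take $u$ and $w$ from Theorem~\ref{thm:fan}.
\end{proof}

\section{Bridges between curves with linking number zero}
\label{sec:bridges}

Throughout this section $C\cup D$ is an oriented two-component link in $S^3$ with $\link{C}{D}=0$. A \emph{bridge} is an arc from $C$ to $D$ whose interior misses $C\cup D$. Bridges are not required to lie in any given graph.

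\begin{defn}
Let $\gamma$ be a bridge. Choose a thin band with core $\gamma$ that is compatible with the orientations of $C$ and $D$, and let $K$ be the band sum of $C$ and $D$ along it. Define
\[
\nu(\gamma)=a_2(K)-a_2(C)-a_2(D).
\]
\end{defn}

We will see in Lemma~\ref{lem:pair} that the choice of band does not matter. The goal of the section is the following theorem.

\begin{thm}
\label{thm:free}
Suppose that $C$ and $D$ are unknotted. If $\gamma$ and $\delta$ are bridges, not necessarily disjoint, such that $C\cup D\cup\gamma$ and $C\cup D\cup\delta$ are both free, then $|\nu(\gamma)|=|\nu(\delta)|$.
\end{thm}

\subsection{Computing $\nu$}

We first relate $\nu$ to the knots that pass through two bridges.

\begin{defn}
Let $\gamma$ and $\delta$ be disjoint bridges. Exactly four simple closed curves $K$ in $C\cup D\cup\gamma\cup\delta$ contain both bridges. Orient such a curve arbitrarily. Put $\varepsilon(K)=+1$ if it agrees with the orientations of both $C$ and $D$, or disagrees with both, and put $\varepsilon(K)=-1$ otherwise. Define
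\[
\beta(\gamma,\delta)=\sum_K\varepsilon(K)\,a_2(K).
\]
\end{defn}

The function $\beta$ is symmetric, and it changes sign when one of $C$ and $D$ is reversed.

\begin{lem}
\label{lem:pair}
If $\gamma_1$ and $\gamma_2$ are disjoint bridges, then for any choice of bands
\[
\nu(\gamma_1)+\nu(\gamma_2)=2\beta(\gamma_1,\gamma_2).
\]
In particular, $\nu(\gamma_1)$ is independent of the band used to define it.
\end{lem}

\begin{proof}
Narrow the bands until they are disjoint. Let $e_i$ be the side of the $i$th band along which its band sum travels from $C$ to $D$, and let $f_i$ be the other side. The four curves containing $e_i$ and $f_i$ are the band sum and the boundary of the band, each with sign $+1$, and curves isotopic to $C$ and to $D$, each with sign $-1$. The boundary of a band is unknotted, so
\begin{equation}
\label{eq:band}
\beta(e_i,f_i)=\nu(\gamma_i).
\end{equation}
Sliding a side of each band to its core shows that
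\begin{equation}
\label{eq:slide}
\beta(e_1,e_2)=\beta(f_2,f_1)=\beta(\gamma_1,\gamma_2).
\end{equation}

The ends of the four sides occur in the cyclic order $e_1,f_1,e_2,f_2$ on $C$, and in the cyclic order $f_1,e_1,f_2,e_2$ on $D$. They divide each curve into two \emph{short} arcs, which are ends of the bands, and two \emph{long} arcs. On $C$, let $c$ be the long arc from $f_1$ to $e_2$, and $c'$ the one from $f_2$ to $e_1$. On $D$, let $d$ be the long arc from $e_1$ to $f_2$, and $d'$ the one from $e_2$ to $f_1$.

Contract each long arc to a point. The result is a ring in $S^3$ with the following cycles:
\begin{itemize}
\item $Z_1$, formed by the short arcs of $C$, which join $c$ to $c'$;
\item $Z_2$, formed by $e_1$ and $f_2$, which join $c'$ to $d$;
\item $Z_3$, formed by the short arcs of $D$, which join $d$ to $d'$;
\item $Z_4$, formed by $f_1$ and $e_2$, which join $d'$ to $c$.
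\end{itemize}
Its sixteen cycles $K_\sigma$ come from the curves containing one of $e_1,f_2$ and one of $f_1,e_2$. Each of these curves meets each long arc in a connected set, so the contraction does not change its knot type. Likewise $\link{Z_1}{Z_3}=\link{C}{D}=0$.

Traverse such a curve in the order $c,c',d,d'$. It agrees with the orientation of $C$ exactly when it uses the short arc of $C$ on the second band, and the same is true for $D$. So if we label the short arcs on the second band $+1$ and those on the first band $-1$, then $\sigma_1\sigma_3=\varepsilon(K_\sigma)$. Label $e_1,f_1$ with $+1$ and $e_2,f_2$ with $-1$. Lemma~\ref{lem:ring} now reads
\[
\beta(e_1,f_1)-\beta(e_1,e_2)-\beta(f_2,f_1)+\beta(f_2,e_2)=0,
\]
and the formula follows from~\eqref{eq:band} and~\eqref{eq:slide}.

For the last statement, choose any bridge $\gamma_2$ disjoint from $\gamma_1$, fix its band, and vary the band for $\gamma_1$.
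\end{proof}

\begin{cor}
\label{cor:three}
If $\gamma_1,\gamma_2,\gamma_3$ are pairwise disjoint bridges, then
\[
\nu(\gamma_1)=\beta(\gamma_1,\gamma_2)+\beta(\gamma_1,\gamma_3)-\beta(\gamma_2,\gamma_3).
\]
Consequently:
\begin{enumerate}
\item\label{item:zero}
if $C\cup D\cup\gamma_1\cup\gamma_2\cup\gamma_3$ is knotless, then $\nu(\gamma_1)=0$;
\item\label{item:invariant}
for any bridge $\gamma$, the number $|\nu(\gamma)|$ depends only on the unoriented handcuff $C\cup D\cup\gamma$, up to homeomorphism of $S^3$.
\end{enumerate}
\end{cor}

\begin{proof}
The formula comes from applying Lemma~\ref{lem:pair} to the three pairs of bridges, and~\eqref{item:zero} is immediate from it.

By its definition, $\nu$ is preserved by homeomorphisms of $S^3$ that respect the orientations of the link, and by exchanging the names of $C$ and $D$. Any bridge belongs to a triple of pairwise disjoint bridges, so the formula shows that reversing $C$ or $D$ only changes the sign of $\nu$. This proves~\eqref{item:invariant}.
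\end{proof}

The next lemma supplies bridges on which $\nu$ is non-zero. Compare Nikkuni~\cite{Nikkuni}.

\begin{lem}
\label{lem:chain}
Suppose that the cycles $Z_1=C$, $Z_2$, $Z_3$, $Z_4=D$ and the paths $W_1,W_2,W_3$ are arranged as in a ring, but with $W_4$ omitted. For $\sigma,\tau\in\{\pm1\}$, let $\gamma_{\sigma\tau}$ be the bridge made up of $W_1,W_2,W_3$, the arc of $Z_2$ labelled $\sigma$, and the arc of $Z_3$ labelled $\tau$. Then
\[
\sum_{\sigma,\tau}\sigma\tau\,\nu(\gamma_{\sigma\tau})=\pm2\,\link{C}{Z_3}\,\link{Z_2}{D}.
\]
\end{lem}

\begin{proof}
By general position there is a bridge $\delta$ disjoint from $Z_2$, $Z_3$ and the three paths. Taking $W_4=\delta$ gives a ring. Traverse each of its sixteen cycles so that $\delta$ runs from $D$ to $C$. Label an arc of $C$ or $D$ with $+1$ if it is then traversed in its own direction, and with $-1$ otherwise. Lemma~\ref{lem:ring} becomes
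\[
\sum_{\sigma,\tau}\sigma\tau\,\beta(\gamma_{\sigma\tau},\delta)=\pm\link{C}{Z_3}\,\link{Z_2}{D}.
\]
By Lemma~\ref{lem:pair} we have $2\beta(\gamma_{\sigma\tau},\delta)=\nu(\gamma_{\sigma\tau})+\nu(\delta)$. The terms $\nu(\delta)$ cancel in the alternating sum.
\end{proof}

\subsection{Free handcuffs}

To prove Theorem~\ref{thm:free} we need two results from $3$-manifold topology. An embedded graph is \emph{trivial} if it lies on a $2$-sphere in $S^3$.

\begin{thm}[Scharlemann and Thompson~\cite{ST}]
\label{thm:ST}
An embedding of a planar graph in $S^3$ is trivial if and only if it is free and all its proper subgraphs are trivial.
\end{thm}

A two-bridge link of two components can be positioned so that each component has one maximum and one minimum, as the plat closure of a braid on four strands. Its \emph{upper tunnel} is the horizontal arc joining the two maxima, and its \emph{lower tunnel} is the horizontal arc joining the two minima.

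\begin{thm}[Adams and Reid~\cite{AR}; Kuhn~\cite{Kuhn}]
\label{thm:tunnels}
Let $L$ be a non-trivial two-bridge link of two components. Let $\gamma$ be an arc joining its components such that the exterior of $L\cup\gamma$ is a handlebody. Then a homeomorphism of $S^3$ carries $L\cup\gamma$ to the union of $L$ with its upper tunnel or with its lower tunnel.
\end{thm}

The exterior of a connected graph in $S^3$ is irreducible, so it is a handlebody whenever its fundamental group is free. Theorem~\ref{thm:tunnels} therefore applies whenever $L\cup\gamma$ is free.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $L=C\cup D$, and suppose first that $L$ is the trivial link. Then every proper subgraph of $L\cup\gamma$ is trivial, so $L\cup\gamma$ lies on a sphere by Theorem~\ref{thm:ST}. A band in this sphere is compatible with some orientation of $L$, and the band sum along it is unknotted. Hence $\nu(\gamma)=0$ by Corollary~\ref{cor:three}\eqref{item:invariant}. In the same way $\nu(\delta)=0$.

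Now suppose that $L$ is non-trivial. Contracting $\gamma$ turns $L\cup\gamma$ into a free bouquet of two unknotted circles, and this bouquet is trivial by Theorem~\ref{thm:ST}. So $L$ meets the exterior of a regular neighbourhood of $\gamma$ in a trivial tangle of two strings. It also meets the neighbourhood itself in such a tangle, and therefore $L$ is a two-bridge link.

Let $\tau_+$ and $\tau_-$ be the upper and lower tunnels of $L$. A curve containing both of them runs along $\tau_+$, descends monotonically along $D$, runs along $\tau_-$, and ascends monotonically along $C$. After a small perturbation it has a single maximum, so it is unknotted. Thus $\beta(\tau_+,\tau_-)=0$, and Lemma~\ref{lem:pair} gives
\[
\nu(\tau_-)=-\nu(\tau_+).
\]
By Theorem~\ref{thm:tunnels} and Corollary~\ref{cor:three}\eqref{item:invariant}, both $|\nu(\gamma)|$ and $|\nu(\delta)|$ are equal to $|\nu(\tau_+)|$.
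\end{proof}

\section{The main theorem}
\label{sec:main}

We can now disprove Conjecture~\ref{conj:OT}.

\begin{thm}
\label{thm:main}
The graph $G$ of Definition~\ref{defn:G} is $3$-connected and has $35$ vertices. It has a knotless embedding in $S^3$, and each of its knotless embeddings contains a handcuff that is not free. In particular, $G$ has no primitive embedding.
\end{thm}

We find the handcuff in Section~\ref{sec:notfree}, and construct the embedding in Section~\ref{sec:realise}.

\subsection{Embeddings with no knotted cycle}
\label{sec:notfree}

\begin{prop}
\label{prop:notfree}
Every knotless embedding of $G$ contains a handcuff that is not free.
\end{prop}

\begin{proof}
Take $C$, $D$, $u$ and $w$ as in Corollary~\ref{cor:CD}, and orient $C$ and $D$. They are unknotted and $\link{C}{D}=0$, so Section~\ref{sec:bridges} applies. By Lemma~\ref{lem:paths}\eqref{item:triangle}, the vertex $z=s$ has a neighbour $p$ in $C$, and $x=s'$ has a neighbour $q$ in $D$. Write $C=pp_1p_2$ and $D=qq_1q_2$.

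The paths
\[
\gamma=p\,z\,q_1,\qquad p_1\,y\,q_2,\qquad p_2\,x\,q
\]
are pairwise disjoint bridges contained in $G$. Since the embedding is knotless, Corollary~\ref{cor:three}\eqref{item:zero} gives $\nu(\gamma)=0$.

Next apply Lemma~\ref{lem:chain} with
\[
Z_2=zyw,\qquad Z_3=xyu,\qquad W_1=pz,\qquad W_2=\{y\},\qquad W_3=xq,
\]
as in Figure~\ref{fig:graph} (right). By Corollary~\ref{cor:CD}, $C$ links $Z_3$ and $Z_2$ links $D$. Hence at least one of the four bridges
\[
p\,z\,y\,x\,q,\qquad p\,z\,w\,y\,x\,q,\qquad p\,z\,y\,u\,x\,q,\qquad p\,z\,w\,y\,u\,x\,q
\]
has $\nu\neq0$. Call it $\delta$.

Both $C\cup D\cup\gamma$ and $C\cup D\cup\delta$ are subgraphs of $G$, and $|\nu(\gamma)|\neq|\nu(\delta)|$. By Theorem~\ref{thm:free} they are not both free.
\end{proof}

\subsection{Realising a knotless embedding}
\label{sec:realise}

The embedding we use for each half of $G$ is the usual knotless embedding of the join of a planar graph with $K_2$~\cite{BBFFHL,OT}. Gluing knotless embeddings along triangles that bound discs was also used by Eakins, Fleming and Mattman~\cite{EFM}. We give the proofs for completeness.

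First note that $P$ is planar. Indeed, Figure~\ref{fig:graph} (left) draws each of its three pieces with $s$ and $t$ on the outer face, and the pieces share only these two vertices.

\begin{construction}
\label{cons:embedding}
Regard $S^3$ as $(\mathbb{R}^2\times\mathbb{R})\cup\{\infty\}$, and draw $P$ with straight edges in the plane $\Pi=\mathbb{R}^2\times\{0\}$. Choose a point $o$ of $\Pi-P$ such that the segment $os$ meets $P$ only in $s$. Place $x$ directly above $o$ and $y$ directly below it, and draw the remaining edges of $G_1$ as straight segments. This embeds $G_1$.

The flat triangular disc $\Delta$ with corners $x$, $y$ and $z=s$ is the union of the cones from $x$ and $y$ over $os$. It therefore meets $G_1$ only in $\partial\Delta$. A sufficiently thin tetrahedron with base $\Delta$ also meets $G_1$ only in $\partial\Delta$. Let $B_1$ be the closure of its complement in $S^3$. Then $B_1$ is a ball containing $G_1$, and $G_1\cap\partial B_1$ is the triangle $xyz$.

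Embed $G_2$ in a ball $B_2$ in the same way. Glue $B_1$ to $B_2$ by a homeomorphism of their boundaries that matches the two copies of $xyz$, vertex by vertex. The result is an embedding of $G$ in $S^3$.
\end{construction}

\begin{prop}
\label{prop:knotless}
The embedding of Construction~\ref{cons:embedding} is knotless.
\end{prop}

\begin{proof}
First let $K$ be a cycle of $G_1$, in the straight-line embedding. If $K$ contains neither $x$ nor $y$, then it lies in $\Pi$. If it contains exactly one of them, then it bounds the cone from that vertex over a path in $\Pi$. If it contains both, then it is the union of two paths from $x$ to $y$, each meeting $\Pi$ in a point or a path. A small vertical perturbation makes both paths descend strictly, so that $K$ has a single maximum. In every case $K$ is unknotted. The same holds for cycles of $G_2$. These cycles stay unknotted after gluing, since each lies in one of the two balls.

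Now let $K$ be a cycle of $G$ contained in neither $G_1$ nor $G_2$. The vertices $x,y,z$ cut $K$ into two or three paths. Each of these is either an edge of $xyz$, or is properly embedded in $B_1$ or $B_2$, and each ball contains at least one path of the second kind. So one of the balls, say $B_2$, contains exactly one path $A$ of the second kind.

Let $e$ be the edge of $xyz$ joining the ends of $A$. It does not belong to $K$, for otherwise $K=A\cup e$ would lie in $G_2$. The cycle $A\cup e$ of $G_2$ is unknotted, so $A$ is an unknotted arc in $B_2$. Hence $A\cup e$ bounds a disc in $B_2$ that meets $\partial B_2$ only in $e$. The rest of $K$ misses the interior of $B_2$ and the interior of $e$, so we can isotope $A$ across this disc to $e$. This carries $K$ to a cycle of $G_1$, and so $K$ is unknotted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $P$ has $17$ vertices, so $G$ has $35$. Since $P$ is connected, $G_1$ and $G_2$ are $3$-connected. They share three vertices, so $G$ is $3$-connected too. The statements about knotless embeddings are Propositions~\ref{prop:knotless} and~\ref{prop:notfree}. A primitive embedding would be knotless and would have all its handcuffs free, so $G$ has none.
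\end{proof}

\begin{cor}
Some graph that is minor minimal with respect to having no primitive embedding has a knotless embedding. Thus the forbidden minors for primitive embedding differ from those for knotless embedding.
\end{cor}

\begin{proof}
Take a minimal minor of $G$ with no primitive embedding. It has a knotless embedding, obtained from that of $G$ by deletions and contractions.
\end{proof}

\begin{remark}
Construction~\ref{cons:embedding} and Proposition~\ref{prop:knotless} use only the planarity of $P$ and $P'$. So we may replace these by any planar graphs containing them, and obtain infinitely many counterexamples. Each has a separating triangle. We do not know whether Conjecture~\ref{conj:OT} holds for $4$-connected graphs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR}
C.~C. Adams and A.~W. Reid.
\newblock Unknotting tunnels in two-bridge knot and link complements.
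\newblock {\em Comment. Math. Helv.}, 71:617--627, 1996.

\bibitem{BBFFHL}
P.~Blain, G.~Bowlin, T.~Fleming, J.~Foisy, J.~Hendricks, and J.~LaCombe.
\newblock Some results on intrinsically knotted graphs.
\newblock {\em J. Knot Theory Ramifications}, 16:749--760, 2007.

\bibitem{CG}
J.~H. Conway and C.~McA. Gordon.
\newblock Knots and links in spatial graphs.
\newblock {\em J. Graph Theory}, 7:445--453, 1983.

\bibitem{DFJTT}
J.~Di, E.~Flapan, S.~Johnson, D.~Thompson, and C.~Tuffley.
\newblock Weakly linked embeddings of pairs of complete graphs in $\mathbb{R}^3$.
\newblock arXiv preprint, December 2020.

\bibitem{EFM}
L.~Eakins, T.~Fleming, and T.~W. Mattman.
\newblock Maximal knotless graphs.
\newblock {\em Algebr. Geom. Topol.}, 23:1831--1848, 2023.

\bibitem{Foisy}
J.~Foisy.
\newblock Intrinsically knotted graphs.
\newblock {\em J. Graph Theory}, 39:178--187, 2002.

\bibitem{Kuhn}
M.~Kuhn.
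\newblock Tunnels of $2$-bridge links.
\newblock {\em J. Knot Theory Ramifications}, 5:167--171, 1996.

\bibitem{MP}
T.~W. Mattman and A.~Pavelescu.
\newblock Three thousand obstructions to knotless embedding.
\newblock arXiv:2607.01414, 2026.

\bibitem{Naimi}
R.~Naimi.
\newblock A brief survey on intrinsically knotted and linked graphs.
\newblock arXiv:2006.07342, 2020.

\bibitem{Nikkuni}
R.~Nikkuni.
\newblock An intrinsic nontriviality of graphs.
\newblock {\em Algebr. Geom. Topol.}, 9:351--364, 2009.

\bibitem{OT}
M.~Ozawa and Y.~Tsutsumi.
\newblock Primitive spatial graphs and graph minors.
\newblock {\em Rev. Mat. Complut.}, 20:391--406, 2007.

\bibitem{RST}
N.~Robertson, P.~Seymour, and R.~Thomas.
\newblock Sachs' linkless embedding conjecture.
\newblock {\em J. Combin. Theory Ser. B}, 64:185--227, 1995.

\bibitem{Sachs}
H.~Sachs.
\newblock On a spatial analogue of Kuratowski's theorem on planar graphs --- an open problem.
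\newblock In {\em Graph theory (\L ag\'ow, 1981)}, volume 1018 of {\em Lecture Notes in Math.}, pages 230--241. Springer, Berlin, 1983.

\bibitem{ST}
M.~Scharlemann and A.~Thompson.
\newblock Detecting unknotted graphs in $3$-space.
\newblock {\em J. Differential Geom.}, 34:539--560, 1991.

\bibitem{TY}
K.~Taniyama and A.~Yasuhara.
\newblock Realization of knots and links in a spatial graph.
\newblock {\em Topology Appl.}, 112:87--109, 2001.

\end{thebibliography}
\end{document}
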